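\documentclass[11pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{result}{Result}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
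\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Stability of kernel collocation on closed manifolds -- with applications to hyperbolic systems and differentiation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study collocation with restricted Mat\'ern and surface spline kernels on an arbitrary smooth closed submanifold of $\R^N$. The matrices are square, and no oversampling, filtering or artificial viscosity is used. For first order systems we show, under two nondegeneracy conditions, that the method is stable on all quasi-uniform point sets if and only if the system is symmetrizable in the sense of Friedrichs. In particular, it diverges for some strictly hyperbolic systems. For quasilinear symmetrizable hyperbolic and hyperbolic--parabolic systems, including the shallow water equations, we prove convergence to smooth solutions with $L_2$ error $O(h^{2\tau-2})$, where $H^\tau$ is the native space.

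For every strongly elliptic operator of second order and all sufficiently dense point sets, we show that the differentiation matrices are uniformly sectorial, that they are Hurwitz stable when the operator is, and that their spectra converge without pollution. This removes the symmetry hypothesis from recent results of Hangelbroek, Rieger and Wright.
\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 \emph{Mathematics Subject Classification}. 65D12, 65M12, 65M70, 35L45, 58J40.}
\footnotetext{\emph{Key words and phrases}. kernel collocation, differentiation matrix, symmetrizable hyperbolic system, Mat\'ern kernel, surface spline.}}

\section{Introduction}

Let $\M\subset\R^N$ be a smooth closed submanifold of dimension $d$. Let $\Phi$ be the restriction to $\M$ of a Mat\'ern or surface spline kernel of order $\theta$, so that its native space is $H^\tau(\M)$ with $\tau=(\theta+d)/2$. On a finite set $\Xi\subset\M$ with fill distance $h$, kernel collocation replaces a differential operator $L$ by its \emph{differentiation matrix} $\MM_L$, which interpolates nodal values, applies $L$, and evaluates at the nodes. Hangelbroek, Rieger and Wright \cite[Propositions 6.2 and 6.8]{HRW} proved the following about second order operators $\opL$.

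\begin{result}\label{R_HRW}
Suppose that $\M$ admits local polynomial reproductions, and that $\opL$ is symmetric and coercive with respect to the native space inner product. If the $k$th eigenspace of $\opL$ lies in the range of the kernel's integral operator $\V$, then the $k$th eigenvalue of $\opL$ is approximated by an eigenvalue of $\MM_\opL$ with error $O(h^{2\tau-2})$.
\end{result}

For surface splines, $\opL$ must also preserve the auxiliary polynomials. The symmetry hypothesis amounts to the identity $\opL\V=\V\opL^*$, which fails even on the sphere for $-\Delta+b(x)$ with $b$ nonconstant.

The question behind Result \ref{R_HRW} is whether the method of lines built from these matrices is stable and convergent. Flyer and Wright \cite{FlW} used this method for the shallow water equations. Fuselier and Wright \cite{FW13} used it for reaction--diffusion systems on surfaces, proved consistency, and examined stability numerically. The stability proofs known to us require either an operator that shares the symmetries of the kernel \cite{PD,HRWsphere,HRW}, or a uniform grid \cite{BB}, or a change of method such as oversampling \cite{TNL} or a summation-by-parts form \cite{GNO}. For hyperbolic problems, plain collocation is generally regarded as unstable (see the introduction of \cite{TNL}), and hyperviscosity is often added \cite{FL}.

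We treat the unmodified method on every closed manifold, for every order $\theta>2$.
\begin{itemize}
\item If a first order system has a smooth Friedrichs symmetrizer, then collocation is stable in the native norm on quasi-uniform sets (Theorem \ref{T_linear}). It converges with $L_2$ error $O(h^{2\tau-2})$ to smooth solutions of quasilinear symmetrizable systems, with or without diffusion (Theorem \ref{T_nonlinear}, which needs $\tau>2$, or $\tau>3$ for nonlinear diffusion).
\item Conversely, if collocation is stable in any one norm $H^s$ with $0\le s\le\tau$, then the system has a symmetrizer at each point where its symbol is not identically singular (Theorem \ref{T_necessary}). Corollary \ref{C_iff} states the resulting equivalence.
\item For strongly elliptic operators, Hurwitz stability and spectral convergence need no symmetry, no polynomial reproduction, no range condition and no bound on the mesh ratio (Theorem \ref{T_elliptic}).
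\end{itemize}
For hyperbolic systems, stability allows growth $e^{Ct}$ with $C$ independent of $h$, so damping may still be useful in long computations. We do not treat boundaries or infinitely smooth kernels.

Our starting point is that collocation is a Galerkin method in the native space. This is the viewpoint of \cite{HRW}, and for splines on curves it goes back to Arnold and Wendland \cite{AW}. Since $\V$ is an elliptic pseudodifferential operator, exact symmetry can be replaced by symmetry up to lower order terms. To handle a variable symmetrizer we prove, for kernel spaces, a version of the discrete commutator property of finite elements \cite{NS,Ber}. For the converse we perturb a lattice of nodes so that physical and spurious waves are coupled, as in Bragg scattering, with coupling coefficients that can be prescribed freely.

\paragraph{Outline}
Section \ref{S_background} collects standard facts. Section \ref{S_calculus} develops a calculus for differentiation matrices. Section \ref{S_sufficient} applies it to symmetrizable systems, and Section \ref{S_necessary} proves the converse. Section \ref{S_elliptic} treats elliptic operators. An appendix contains the linear algebra needed for the converse.

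\section{Background}\label{S_background}

\subsection{Point sets and smoothness spaces}
Let $h=\max_{x\in\M}\dist(x,\Xi)$, and let $q$ be the least distance between two points of $\Xi$. Unless we say otherwise, $h$ is assumed to be below a threshold independent of $\Xi$. We call $\Xi$ \emph{quasi-uniform} if $h\le\rho q$ for a fixed $\rho$, on which constants and thresholds may then depend.

We write $\|f\|_s=\|(1-\Delta)^{s/2}f\|_{L_2(\M)}$ for the norm of $H^s=H^s(\M)$, and $(f,g)$ for the $L_2$ pairing. Functions may take values in $\C^r$, and scalar operators act componentwise. For $\alpha>d/2$ we have
\begin{align}
\|f\|_s&\le Ch^{\alpha-s}\|f\|_\alpha\qquad\text{if } f|_\Xi=0\text{ and }0\le s\le\alpha,\label{zeros}\\
q^{d/2}\|f\|_{\ell_2(\Xi)}&\le C\bigl(\|f\|_0+q^\alpha\|f\|_\alpha\bigr).\label{sampling}
\end{align}
The first inequality is the zeros estimate \cite{ALT}, \cite[Lemma 10]{FW12}. Its case $s=0$ implies the others by the interpolation inequality for Sobolev norms. The second is the Sobolev embedding, scaled to disjoint balls of radius $q/2$. Placing a bump in each of these balls, we can extend any data on $\Xi$ to a smooth $f$ with
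\begin{equation}\label{bump}
\|f\|_s\le Cq^{d/2-s}\|f\|_{\ell_2(\Xi)},\qquad 0\le s\le\tau.
\end{equation}

Since $\tau>d/2$, the space $H^\tau$ is an algebra. We also use Moser's estimate \cite[Chapter 13]{Taylor}: if $F(x,w)$ is smooth near $w=0$ and $F(x,0)=0$, then $\|F(\cdot,e)\|_\tau\le C\|e\|_\tau$ whenever $\|e\|_\tau$ is small.

\subsection{Pseudodifferential operators}
Let $\Psi^k$ denote the classical pseudodifferential operators of order $k$ on $\M$; see \cite[Chapter 7]{Taylor}. They map $H^s$ to $H^{s-k}$. The commutator of a scalar operator in $\Psi^k$ with a matrix operator in $\Psi^l$ lies in $\Psi^{k+l-1}$. If $k>0$ and the principal symbol of $B\in\Psi^k$ has positive definite Hermitian part, then G\aa rding's inequality $\re(Bf,f)\ge c\|f\|_{k/2}^2-C\|f\|_0^2$ holds. If the principal symbol of $B\in\Psi^k$ has modulus at most $\beta>0$ on unit covectors, then
\begin{equation}\label{essential}
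\|Bf\|_{s-k}\le 2\beta\|f\|_s+C_B\|f\|_{s-1/2}.
\end{equation}

\subsection{Kernels and differentiation matrices}
Throughout, $\theta>2$ and $\tau=(\theta+d)/2$, so that $\tau-1>d/2$. The kernel is $\Phi(x,y)=\phi(x-y)$. Here $\phi$ is either the Mat\'ern function $|x|^{\theta/2}K_{\theta/2}(|x|)$ or the surface spline $\pm|x|^\theta$, with a factor $\log|x|$ when $\theta$ is an even integer. With the appropriate sign, the generalized Fourier transform of $\phi$ is a positive multiple of $(1+|\omega|^2)^{-(\theta+N)/2}$ or of $|\omega|^{-\theta-N}$, respectively \cite{Wendland}.

Let $\PP$ be the space of restrictions to $\M$ of polynomials of degree less than $m$, where $m\ge0$ for Mat\'ern kernels and $m>\theta/2$ for surface splines. The trial space is
$$V_{\Xi,m}=\Bigl\{\sum_{\xi\in\Xi}c_\xi\Phi(\cdot,\xi)\Bigm|\sum_{\xi\in\Xi} c_\xi p(\xi)=0\text{ for all }p\in\PP\Bigr\}+\PP .$$
By \eqref{zeros}, no nonzero element of $\PP$ vanishes on $\Xi$. Hence $V_{\Xi,m}$ has dimension $\#\Xi$, and the interpolation operator $I_\Xi$ onto it is well defined. For a differential operator $L$ of order at most two, $\MM_L$ is defined by
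$$\MM_L(u|_\Xi)=(Lu)|_\Xi,\qquad u\in V_{\Xi,m}.$$
We also regard it as the operator $I_\Xi L$ on $V_{\Xi,m}$. If $b$ is a matrix valued function, $\MM_b$ is multiplication by $b(\xi)$ at each node.

\section{The kernel integral operator and a calculus for differentiation matrices}\label{S_calculus}

\subsection{The integral operator}
Let $\V_0\nu=\int_\M\Phi(\cdot,y)\nu(y)\,d\sigma(y)$, and let $\pi$ be the $L_2$ projector onto $\PP$. To treat both families of kernels together, put
$$\V=(1-\pi)\V_0(1-\pi)+\pi .$$

\begin{lemma}\label{L_V}
The operator $\V$ belongs to $\Psi^{-2\tau}$, and its principal symbol is $c_0^{-1}|\eta|^{-2\tau}$ for a constant $c_0>0$. It is an isomorphism from $H^s$ to $H^{s+2\tau}$ for all $s\in\R$, and $\V^{-1}\in\Psi^{2\tau}$. The form $\langle f,g\rangle=(\V^{-1}f,g)$ is an equivalent inner product on $H^\tau$.
\end{lemma}

\begin{proof}
Up to a smooth kernel, convolution with $\phi$ is a classical pseudodifferential operator on $\R^N$ with principal symbol $c|\omega|^{-\theta-N}$. Choose coordinates $(x',x'')$ in which $\M=\{x''=0\}$ and the $x''$ directions are orthonormal and normal along $\M$. Restricting the kernel to $x''=y''=0$ amounts to integrating the symbol over $\omega''\in\R^{N-d}$. The integral converges, and it turns a term of order $-l\le-\theta-N$ into one of order $-l+N-d$. So $\V_0\in\Psi^{-2\tau}$, with the stated symbol. The difference $\V-\V_0$ is smoothing.

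For smooth nonzero $\nu\perp\PP$ we have $(\V_0\nu,\nu)=c\int\widehat\phi\,|\widehat{\nu\sigma}|^2>0$. Thus $\V$ is positive definite on smooth functions. A formally self-adjoint elliptic operator with trivial null space is invertible on the Sobolev scale, and its inverse is pseudodifferential. Finally, a positive isomorphism from $H^\tau$ to $H^{-\tau}$ defines an equivalent inner product.
\end{proof}

Let $V=\{\V\mu\mid\mu\text{ a measure on }\Xi\}$. It lies in $H^{\tau+1}$, because $\delta_\xi\in H^{1-\tau}$. Since $\langle f,\V\delta_\xi\rangle=f(\xi)$, the orthogonal projector $P$ onto $V$ is interpolation at $\Xi$. If $\mu\perp\PP$, then $\V\mu=(1-\pi)\V_0\mu$. Hence
\begin{equation}\label{poly}
u-\pi u\in V\qquad\text{for all }u\in V_{\Xi,m}.
\end{equation}
For $m=0$ we simply have $V=V_{\Xi,0}$ and $P=I_\Xi$.

\subsection{Direct and inverse estimates}
The next lemma is close to results in \cite[Section 5]{HRW} and \cite{NWW}. We include a proof that needs no polynomial reproduction on $\M$.

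\begin{lemma}\label{L_approx}
Let $\tau+1\le t\le2\tau$. For every $\Xi$,
\begin{equation}\label{direct}
\|f-Pf\|_0\le Ch^\tau\|f\|_\tau,\qquad \dist_{H^{\tau+1}}(f,V)\le Ch^{t-\tau-1}\|f\|_t .
\end{equation}
If $\Xi$ is quasi-uniform, $v\in V$, $0\le s\le\tau+1$, and $L$ has order one and smooth coefficients, then
\begin{gather}
\|v\|_{\tau+1}\le Ch^{-1}\|v\|_\tau,\qquad \|v\|_s\le Ch^{-s}\|v\|_0,\qquad \|v\|_0\sim h^{d/2}\|v\|_{\ell_2(\Xi)},\label{inverse}\\
\|(1-P)f\|_s+h\|PL(1-P)f\|_s\le Ch^{t-s}\|f\|_t .\label{consistent}
\end{gather}
\end{lemma}

\begin{proof}
The first part of \eqref{direct} follows from \eqref{zeros}. By Lemma \ref{L_V} and duality, the distance in \eqref{direct} is comparable to the supremum of $|(\V^{-1}f,g)|$ over all $g$ with $g|_\Xi=0$ and $\|g\|_{\tau-1}\le1$. For such $g$, \eqref{zeros} gives $\|g\|_{2\tau-t}\le Ch^{t-\tau-1}$. This proves the second part.

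Now let $\Xi$ be quasi-uniform and $f\in H^{\tau-1}$. Let $f_0$ be the projection of $f$ onto the eigenfunctions of $1-\Delta$ with eigenvalue at most $h^{-2}$. Add to $f_0$ the extension \eqref{bump} of $(f-f_0)|_\Xi$. The sum $\tilde f$ agrees with $f$ on $\Xi$, and by \eqref{sampling} it satisfies $\|\tilde f\|_{\tau-1}+h\|\tilde f\|_\tau\le C\|f\|_{\tau-1}$. Since $Pf=P\tilde f$, the zeros estimate gives
$$\|Pf\|_{\tau-1}+h\|Pf\|_\tau\le C\|f\|_{\tau-1}.$$
The form $\langle\cdot,\cdot\rangle$ puts $H^{\tau-1}$ and $H^{\tau+1}$ in duality, and $P$ is symmetric for it. Therefore
$$\|Pf\|_{\tau+1}\le C\|f\|_{\tau+1}\qquad\text{and}\qquad\|Pf\|_{\tau+1}\le Ch^{-1}\|f\|_\tau .$$

The second of these bounds is the first part of \eqref{inverse}. The second part of \eqref{inverse} follows from it by the interpolation inequality between $H^0$ and $H^{\tau+1}$. In the third part, one direction is \eqref{sampling}. For the other, write $v=Pf$ with $f$ as in \eqref{bump} and use \eqref{direct}.

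Since $P$ is bounded on $H^{\tau+1}$, the function $e=(1-P)f$ satisfies $\|e\|_{\tau+1}\le Ch^{t-\tau-1}\|f\|_t$. Its lower norms are bounded by \eqref{zeros}. Finally, $h^s\|PLe\|_s\le C\|PLe\|_0\le C(\|e\|_1+h^\tau\|e\|_{\tau+1})$.
\end{proof}

Let $\Xi$ be quasi-uniform and $u\in V_{\Xi,m}$. By \eqref{poly}, $u-Pu=(1-P)\pi u$, so $\|u-Pu\|_s\le Ch^{2\tau-s}\|u\|_0$. Thus $u$ and $Pu$ have the same nodal values and equivalent norms. From here until the end of Section \ref{S_necessary} we identify a vector of nodal values with its interpolant in $V$. Then $\MM_bv=P(bv)$. For $L$ of order one, $\MM_LPu=PLPu+PL(1-P)\pi u$, so \eqref{consistent} gives
\begin{equation}\label{augment}
\|(\MM_L-PL)v\|_s\le Ch^{2\tau-1-s}\|v\|_0,\qquad v\in V,\quad 0\le s\le\tau .
\end{equation}

\subsection{The calculus}
For $h^{\tau-1}\le\kappa\le1$, equip $V$ with the inner product $(v,w)+\kappa^2\langle v,w\rangle$, and denote its norm by $\tn{\cdot}$. For $\kappa=1$ this norm is equivalent to that of $H^\tau$. For $\kappa=h^{\tau-1}$ it lies between $\|v\|_0$ and $Ch^{-1}\|v\|_0$.

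Adjoints of operators on $V$ refer to this inner product, while $L^*$ is the formal $L_2$ adjoint of $L$. We write $O(1)$ for an operator on $V$ that is bounded uniformly in $\Xi$ and $\kappa$.

\begin{proposition}\label{P_calculus}
Let $\Xi$ be quasi-uniform. Let $L$ be a first order matrix differential operator with smooth coefficients, and let $b$ be a smooth matrix function. Then:
\begin{enumerate}
\item[(i)] $\tn{\MM_fv}\le C\|f\|_\tau\tn{v}$ for $f\in H^\tau$, and $\tn{\MM_Lv}\le Ch^{-1}\tn{v}$;
\item[(ii)] $\MM_L^*=\MM_{L^*}+O(1)$;
\item[(iii)] $\MM_b\MM_L=\MM_{bL}$ and $\MM_L\MM_b=\MM_{L\circ b}+O(1)$;
\item[(iv)] $\tn{\MM_LPf-PLf}\le C\kappa h^{\tau-1}\|f\|_{2\tau}$.
\end{enumerate}
The constants are uniform when the coefficients range over bounded subsets of $C^\infty$.
\end{proposition}

\begin{proof}
The first identity in (iii) holds by definition. In the other statements, \eqref{augment} allows us to replace $\MM_L$ by $PL$. By \eqref{direct}, $\tn{Pf}\le C\tn{f}$ for all $f\in H^\tau$. So (i) follows from the algebra property and \eqref{inverse}. Part (iv) is \eqref{consistent}.

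For (ii), let $v,w\in V$. Then
$$\langle PLv,w\rangle-\langle v,PL^*w\rangle=\langle v,(\V L^*\V^{-1}-L^*)w\rangle .$$
The operator on the right has order zero, so this is $O(\|v\|_\tau\|w\|_\tau)$. In $L_2$,
$$(PLv,w)-(v,PL^*w)=(v,(1-P)L^*w)-((1-P)Lv,w).$$
Here $\|(1-P)Lv\|_0\le Ch^\tau\|v\|_{\tau+1}\le C\kappa\|v\|_\tau$, and the same holds for $L^*w$. This proves (ii).

For (iii), let $v=\V\mu\in V$. The measure $b\mu$ is again supported on $\Xi$, so $\V b\V^{-1}v\in V$. Hence
$$(1-P)(bv)=(1-P)Rv,\qquad R=b-\V b\V^{-1}\in\Psi^{-1}.$$
By \eqref{consistent} with $t=\tau+1$,
$$\|PL(bv)-PLP(bv)\|_s=\|PL(1-P)Rv\|_s\le Ch^{\tau-s}\|v\|_\tau .$$
Take $s=0$ and $s=\tau$.
\end{proof}

\section{Kernel collocation for symmetrizable systems}\label{S_sufficient}

Let $X_1,\dots,X_J$ be smooth real vector fields on $\M$, and let $\DD_j=\MM_{X_j}$. The usual choice is the Cartesian components of the surface gradient, for which $\sum X_j^2=\Delta$.

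\subsection{Linear systems}
Consider $\partial_tu=Lu$, where $L=\sum_jA_j(x)X_j+A_0(x)$ has smooth $r\times r$ coefficients. For a covector $\eta$ at $x$, put $A(x,\eta)=\sum_j\eta(X_j)A_j(x)$. A \emph{symmetrizer at $x$} is a positive definite Hermitian matrix $S$ such that $SA(x,\eta)$ is Hermitian for all $\eta$. The operator $L$ is \emph{symmetrizable}, in the sense of Friedrichs \cite{Fr}, if it has symmetrizers $S(x)$ that depend smoothly on $x$.

We call collocation for $L$ \emph{stable in $H^s$} if for each $\rho$ there are $K$ and $h_0>0$ such that
$$\|e^{t\MM_L}v\|_s\le K\|v\|_s\qquad\text{whenever }0\le t\le1,\quad h\le h_0,\quad h\le\rho q .$$

\begin{theorem}\label{T_linear}
If $L$ is symmetrizable and $\Xi$ is quasi-uniform, then for all $t\in\R$,
$$\|e^{t\MM_L}v\|_\tau\le Ce^{C|t|}\|v\|_\tau,\qquad \|e^{t\MM_L}\|_{\ell_2\to\ell_2}\le Ch^{-1}e^{C|t|}.$$
In particular, collocation is stable in $H^\tau$, and all eigenvalues of $\MM_L$ lie in a strip $|\re z|\le C$ independent of $\Xi$.
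\end{theorem}

\begin{proof}
Let $Q=S^{1/2}$ and $\tilde L=QLQ^{-1}$. The matrices $QA(x,\eta)Q^{-1}$ are Hermitian, so $\tilde L+\tilde L^*$ has order zero. By Proposition \ref{P_calculus}, both $\MM_Q$ and $\MM_Q^{-1}=\MM_{Q^{-1}}$ are $O(1)$, and
$$\MM_Q\MM_L\MM_Q^{-1}=\MM_{\tilde L}+O(1),\qquad \MM_{\tilde L}+\MM_{\tilde L}^*=O(1).$$
Hence $\tn{e^{t\MM_L}v}\le Ce^{C|t|}\tn{v}$. Take $\kappa=1$ for the first estimate and $\kappa=h^{\tau-1}$ for the second.
\end{proof}

\subsection{Quasilinear systems}
Let $u:[0,T]\times\M\to\R^r$ be a smooth solution of
\begin{equation}\label{PDE}
\partial_tu=\sum_jA_j(u)X_ju+\sum_iX_i\Bigl(f_i(u)+\sum_jB_{ij}(u)X_ju\Bigr)+f_0(u).
\end{equation}
The coefficients are real, may also depend on $(t,x)$, and are smooth near the graph of $u$. The collocation scheme is
\begin{equation}\label{scheme}
\dot{\mathbf u}=\sum_jA_j(\mathbf u)\DD_j\mathbf u+\sum_i\DD_i\Bigl(f_i(\mathbf u)+\sum_jB_{ij}(\mathbf u)\DD_j\mathbf u\Bigr)+f_0(\mathbf u),\qquad\mathbf u(0)=u(0)|_\Xi ,
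\end{equation}
in which functions and products are evaluated node by node. Put $F_i(w)=f_i(w)+\sum_jB_{ij}(w)X_ju$, and let $C_i=\partial_wF_i(u)$.

\begin{assumption}\label{A_sym}
There are smooth real matrix functions $Q$, $\Sigma_j$ and $E$ on $[0,T]\times\M$ with the following properties. The matrix $Q$ is invertible, while $\Sigma_j$ and $E$ may be rectangular. Along $u$ we have $QB_{ij}Q^{-1}=\Sigma_i^T\Sigma_j$, and the matrix
$$\sum_j\eta(X_j)H_j,\qquad H_j=Q(A_j+C_j)Q^{-1}-\Sigma_j^TE,$$
is symmetric for every covector $\eta$.
\end{assumption}

When $B_{ij}=0$, this says that the linearization of \eqref{PDE} at $u$ is symmetrizable. In general the diffusion may be degenerate.

\begin{theorem}\label{T_nonlinear}
Suppose that Assumption \ref{A_sym} holds and that $\tau>2$. If the $B_{ij}$ depend on $u$, suppose that $\tau>3$. Then for all sufficiently dense quasi-uniform $\Xi$, the solution of \eqref{scheme} exists on $[0,T]$, and for $0\le t\le T$,
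$$\|u(t)-I_\Xi\mathbf u(t)\|_0\le Ch^{2\tau-2},\qquad\|u(t)-I_\Xi\mathbf u(t)\|_\tau\le Ch^{\tau-1}.$$
\end{theorem}

The condition $\tau>2$ is automatic when $d\ge2$. The proof follows Strang's principle \cite{Strang} that high order consistency and stability of the linearized scheme imply convergence.

\begin{proof}
Take $\kappa=h^{\tau-1}$. Put $e=\mathbf u-Pu$ and $\mathcal E=\tn{e}+h^{2\tau-2}$, and write $O(\mathcal E)$ for an element of $V$ whose norm $\tn{\cdot}$ is at most $C\mathcal E$. Let $k=2$ if the $B_{ij}$ depend on $u$, and $k=1$ otherwise. We work on the maximal interval $[0,T_*]\subset[0,T]$ on which $\mathbf u$ exists and $\|e\|_\tau\le h^k$.

\emph{The error equation.} By Proposition \ref{P_calculus}(iv), at the nodes we have $\DD_j\mathbf u=X_ju+\DD_je+y_j$, where $\tn{y_j}\le Ch^{2\tau-2}$. For a smooth function $F$, Taylor's formula and Moser's estimate give
$$F(u+e)-F(u)=(\partial_wF(u)+\tilde F)e,\qquad\|\tilde F\|_\tau\le C\|e\|_\tau\le Ch^k .$$
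With Proposition \ref{P_calculus}(i), this yields the nodal identities
\begin{align*}
f_0(\mathbf u)&=f_0(u)+O(\mathcal E),\\
A_j(\mathbf u)\DD_j\mathbf u&=A_j(u)X_ju+A_j(u)\DD_je+O(\mathcal E),\\
f_i(\mathbf u)+\sum_jB_{ij}(\mathbf u)\DD_j\mathbf u&=F_i(u)+C_ie+\sum_jB_{ij}(u)(\DD_je+y_j)+h\,O(\mathcal E).
\end{align*}
The remainder in the last line includes $(B_{ij}(u+e)-B_{ij}(u))\DD_je$. This term has norm at most $Ch^{k-1}\tn{e}$, which is the reason for taking $k=2$ when it is present.

Apply $\DD_i$ to the last line. By Proposition \ref{P_calculus}(i) and (iv), the remainder becomes $O(\mathcal E)$, and $\DD_iPF_i(u)=PX_iF_i(u)+O(\mathcal E)$. Subtracting \eqref{PDE} at the nodes, we get
$$\dot e=\sum_j(\MM_{A_j}\DD_j+\DD_j\MM_{C_j})e+\sum_{i,j}\DD_i\MM_{B_{ij}}(\DD_je+y_j)+O(\mathcal E),$$
with all coefficients evaluated along $u$.

\emph{The energy estimate.} Let $w=\MM_Qe$, $\mathbf H=\sum\MM_{H_j}\DD_j$ and $\mathbf Z=\sum\MM_{\Sigma_j}\DD_j$. Proposition \ref{P_calculus}(ii) and (iii) give $\mathbf H+\mathbf H^*=O(1)$ and
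\begin{gather*}
\MM_Q\sum_j(\MM_{A_j}\DD_j+\DD_j\MM_{C_j})\MM_Q^{-1}=\mathbf H-\mathbf Z^*\MM_E+O(1),\\
\MM_Q\sum_i\DD_i\MM_{Q^{-1}\Sigma_i^T}=-\mathbf Z^*+O(1),\qquad
\sum_j\MM_{\Sigma_jQ}\DD_j\MM_Q^{-1}=\mathbf Z+O(1).
\end{gather*}
Since $B_{ij}=(Q^{-1}\Sigma_i^T)(\Sigma_jQ)$, it follows that
$$\dot w=\mathbf Hw+\bigl(-\mathbf Z^*+O(1)\bigr)\bigl(\mathbf Zw+O(\mathcal E)\bigr)+O(\mathcal E).$$
Taking the inner product with $w$ gives
$$\frac12\frac{d}{dt}\tn{w}^2\le-\tn{\mathbf Zw}^2+C\mathcal E\tn{\mathbf Zw}+C\mathcal E^2\le C\bigl(\tn{w}^2+h^{4\tau-4}\bigr).$$

As $w(0)=0$, Gronwall's lemma gives $\tn{e}\le Ch^{2\tau-2}$ on $[0,T_*]$, with $C$ independent of $T_*$. Hence $\|e\|_\tau\le Ch^{\tau-1}\le h^k/2$ for small $h$, and so $T_*=T$. Finally, by \eqref{poly} and \eqref{consistent}, both $u-Pu$ and $I_\Xi\mathbf u-\mathbf u$ are $O(h^{2\tau-s})$ in $H^s$ for $s=0$ and $s=\tau$.
\end{proof}

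\begin{example}
The shallow water equations on $\mathbb S^2$, in the Cartesian form used in \cite{FlW}, are
$$\partial_tv=-(I-xx^T)\bigl((v\cdot\nabla)v+f\,x\times v+g\nabla H\bigr),\qquad\partial_tH=-\nabla\cdot(Hv),$$
where $v\in\R^3$ and $\nabla$ is the surface gradient. If the depth $H$ is positive, $\operatorname{diag}(HI_3,g)$ is a symmetrizer. Theorem \ref{T_nonlinear} applies whether or not the divergence is expanded before discretizing.
\end{example}

\begin{example}
Let $B_{ij}=\delta_{ij}B$, with $B$ constant, diagonal and nonnegative, and let $A_j=0$ and $f_j=0$ for $j\ge1$. Then \eqref{scheme} is the reaction--diffusion scheme of \cite{FW13}, with discrete Laplacian $\sum\DD_j^2$. Assumption \ref{A_sym} holds with $Q=I$, $E=0$ and $\Sigma_j=e_j\otimes B^{1/2}$.
\end{example}

\section{Necessity of a symmetrizer}\label{S_necessary}

\subsection{Setup}
We return to the linear operator $L$. Fix $x_0\in\M$ and normal coordinates on a small ball $B(0,2r_0)$ centered there. Write $A(\eta)=A(x_0,\eta)$, extended linearly to $\eta\in\C^d$.

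\begin{assumption}\label{A_stable}
Collocation for $L$ is stable in $H^s$ for some $s\in[0,\tau]$.
\end{assumption}

By \eqref{augment}, $PL$ is a uniformly bounded perturbation of $\MM_L$, so it is stable in the same sense.

Our nodes will be perturbations of the lattice $\Lambda$ defined by
$$\Lambda^*=\{\ell\in\Z^d\mid\ell_1+\dots+\ell_d\text{ is even}\},\qquad\Lambda=\{a\in\R^d\mid a\cdot\Lambda^*\subset2\pi\Z\}.$$
For $k\notin\Lambda^*$ and a polynomial $F$ of degree at most two, put $[F](k)=\sum_{\omega\in k+\Lambda^*}F(\omega)|\omega|^{-2\tau}$. The sum converges because $2\tau-2>d$. Define
$$g=[1],\qquad\gamma=[\omega]/g,\qquad\Gamma=[\omega\omega^T]-g\gamma\gamma^T .$$
These functions are $\Lambda^*$-periodic and real analytic off $\Lambda^*$.

On the lattice, collocation differentiates $e^{\ii k\cdot x}$ as if its wave vector were $\gamma(k)$. The matrix $\Gamma$ will measure the response to a displacement of the nodes. The next lemma exhibits a second, spurious zero of $\gamma$ at $e_1=(1,0,\dots,0)$.

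\begin{lemma}\label{L_lattice}
\begin{enumerate}
\item[(a)] The map $\gamma$ extends to a $C^1$ map near $0$ with $\gamma'(0)=I$, and $\gamma(k)=k-c|k|^{2\tau}k+o(|k|^{2\tau+1})$ with $c>0$.
\item[(b)] We have $\gamma(e_1)=0$ and $\gamma'(e_1)=-(\theta/d)I$.
\item[(c)] The limit $\Gamma(0)=\lim_{k\to0}\Gamma(k)$ exists, and $\Gamma(e_1)-\Gamma(0)$ is a positive multiple of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $\Lambda^*$ and $e_1+\Lambda^*$ are invariant under signed permutations of the coordinates. In a radially weighted sum over either set, odd terms therefore cancel, and $\omega\omega^T$ may be replaced by $|\omega|^2I/d$.

For (a), with sums over $\ell\in\Lambda^*\setminus\{0\}$,
$$\gamma(k)-k=\frac{|k|^{2\tau}\sum\ell\,|k+\ell|^{-2\tau}}{1+|k|^{2\tau}\sum|k+\ell|^{-2\tau}},\qquad \sum\ell\,|k+\ell|^{-2\tau}=-\frac{2\tau}d\sum|\ell|^{-2\tau}\,k+O(|k|^3).$$
For (b), $[\omega](e_1)=0$. The derivative of $[\omega]$ at $e_1$ is $\sum(I-2\tau\omega\omega^T/|\omega|^2)|\omega|^{-2\tau}=(1-2\tau/d)g(e_1)I$.

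For (c), write $\Gamma=[(\omega-k)(\omega-k)^T]-g(\gamma-k)(\gamma-k)^T$. The last term tends to zero as $k\to0$, by (a). Hence
$$\Gamma(0)-\Gamma(e_1)=\frac1d\sum_{\ell\in\Z^d\setminus\{0\}}(-1)^{\ell_1+\dots+\ell_d}|\ell|^{2-2\tau}\,I .$$
This is a Madelung sum. By the classical Mellin transform formula, it is a positive multiple of $\int_0^\infty t^{\tau-2}(\vartheta(t)^d-1)\,dt$, where $\vartheta(t)=\sum_{n\in\Z}(-1)^ne^{-tn^2}$. The series is alternating, so $\vartheta<1$. Poisson summation gives $\vartheta>0$. So the integral is negative.
\end{proof}

\subsection{From the manifold to a perturbed lattice}
We normalize the Fourier transform by $\widehat f(\omega)=\int fe^{-\ii\omega\cdot x}dx$. Let $\widehat\psi\in C_c^\infty(\R^d)$ equal $1$ near the origin. Define $G$ by
$$\widehat G(\omega)=|\Lambda|\,(1-\widehat\psi(\omega))\,|\omega|^{-2\tau},$$
where $|\Lambda|$ is the covolume of $\Lambda$. Then $G\in C^2\cap H^{\tau+1}(\R^d)$. It is smooth off the origin and decays rapidly with all its derivatives.

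Given points $(y_a)_{a\in\Lambda}$ with $y_a$ close to $a$, and a sequence $c\in\ell_\infty(\Lambda;\C^r)$, put
$$\mu_c=\sum_ac_a\delta_{y_a},\qquad(\sG c)_a=\sum_bG(y_a-y_b)c_b,\qquad(\sK c)_a=-\ii\sum_bA\bigl(\nabla G(y_a-y_b)\bigr)c_b .$$
Let $\se(k)$ be the sequence $(e^{\ii k\cdot a})_{a\in\Lambda}$. The next lemma says that approximate solutions of the model problem $\sG\dot c=\ii\sK c$ inherit the stability bound.

\begin{lemma}\label{L_transfer}
Suppose that Assumption \ref{A_stable} holds. For each compact $\K\subset\R^d\setminus\Lambda^*$ there is a constant $K_1$ with the following property. Let $\widehat\psi$ vanish on $\K+\Lambda^*$, and let $k_1,\dots,k_n\in\K$ be distinct modulo $\Lambda^*$. Let $T\ge1$ and $c\in C^1([0,T];\ell_\infty)$, with $\|c(t)\|_\infty\le R$. Suppose that for a small $\ep\ge0$,
$$|y_a-a|\le\ep\quad\text{for all }a,\qquad\Bigl\|c(t)-\sum_jz_j(t)\se(k_j)\Bigr\|_\infty\le\ep\quad\text{for }t=0\text{ and }t=T .$$
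Then, with $|z|^2=\sum|z_j|^2$,
$$|z(T)|\le K_1|z(0)|+C(\ep+T\RR),\qquad\RR=\sup_t\bigl(\|\sG\dot c-\ii\sK c\|_\infty+\|\psi*\mu_c\|_\infty\bigr).$$
The constant $C$ may depend on $n$, $R$ and $\psi$, but $K_1$ does not. Neither depends on $\ep$ or $T$.
\end{lemma}

\begin{proof}
For small $h$, take the points $hy_a$ that lie in $B(0,2r_0)$. Add points of $\M$ one at a time, each at distance more than $C_dh$ from all previous points, for as long as this is possible. If $C_d$ is large enough, no added point lies in $B(0,r_0)$. The resulting set $\Xi$ has fill distance comparable to $h$, and its mesh ratio is bounded in terms of $d$.

Fix a real $\chi_0\in C_c^\infty(B(0,1))$ with $\int\chi_0^2=1$. For small $\delta>0$, let $\chi=\delta^{-d/2}\chi_0(\cdot/\delta)$. Write $f_h=f(\cdot/h)$, and define
$$v=G*\mu_c,\qquad U=\chi v_h,\qquad u=PU .$$
The function $v$ is bounded in $C^1$, and it is bounded in $H^{\tau+1}$ on unit balls. We will let $h\to0$ first and $\delta\to0$ second. Constants depend on $\delta$ only when marked $C_\delta$.

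\emph{Step 1: $U$ is close to $V$.} Let $|D|^{2\tau}$ be the Euclidean Fourier multiplier with symbol $|\omega|^{2\tau}$, and put
$$f=\V^{-1}U-c_0\chi|D|^{2\tau}v_h .$$
Let $\tilde\chi$ be a cutoff at scale $\delta$ that equals $1$ on $B(0,2\delta)$. The kernel of $|D|^{2\tau}$ is $O(|x|^{-d-2\tau})$ off the origin. So the contribution of $(1-\tilde\chi)v_h$ to $f$ is at most $C_\delta$ in $L_2$.

The contribution of $\tilde\chi v_h$ is its image under an operator in $\Psi^{2\tau}$ with principal symbol $c_0\chi(x)(|\eta|_x^{2\tau}-|\eta|^{2\tau})$, where $|\eta|_x$ is the Riemannian length. This symbol is $O(\delta^{1-d/2})$ on unit covectors. Also $\|\tilde\chi v_h\|_\alpha\le C\delta^{d/2}h^{-\alpha}$ for $0\le\alpha\le\tau+1$. By \eqref{essential},
$$h^{\tau+1}\|f\|_{1-\tau}\le C\delta+C_\delta h^{1/2}.$$

Since $|D|^{2\tau}v=|\Lambda|(\mu_c-\psi*\mu_c)$, we have
$$U=c_0|\Lambda|h^{-2\tau}\Bigl(\V\bigl(\chi(\mu_c)_h\bigr)-\V\bigl(\chi(\psi*\mu_c)_h\bigr)\Bigr)+\V f .$$
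The first term is in $V$. Apply \eqref{consistent} to the second term with $t=2\tau$, and to the third with $t=\tau+1$. This gives
\begin{equation}\label{close}
\|(1-P)U\|_0+h\|PL(1-P)U\|_0\le C(\delta+\RR)+C_\delta h^{1/2}.
\end{equation}

\emph{Step 2: the evolution.} At a node $x=hy_a$,
$$\bigl|(\partial_tU-hLU)(x)-\chi(x)(\sG\dot c-\ii\sK c)_a\bigr|\le C\delta|\chi(x)|+C_\delta h .$$
By the norm equivalence in \eqref{inverse} and by \eqref{close}, the residual
$$\partial_tu-hPLu=P(\partial_tU-hLU)+hPL(1-P)U$$
is bounded in $L_2$ by a multiple of the right side of \eqref{close}. For $hT\le1$ we apply Duhamel's formula, stability, and the inequality $h^s\|\cdot\|_s\le C\|\cdot\|_0$ on $V$. The result is
\begin{equation}\label{duhamel}
h^s\|u(T)\|_s\le K'\|u(0)\|_0+CT(\delta+\RR)+C_\delta Th^{1/2}.
\end{equation}
Here and below, $K'$ denotes constants independent of $n$, $R$, $\psi$, $\ep$, $\delta$ and $T$.

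\emph{Step 3: the endpoints.} By Poisson summation, for $t=0$ and $t=T$,
$$v(t,x)=\sum_jz_j(t)\sum_{\omega\in k_j+\Lambda^*}|\omega|^{-2\tau}e^{\ii\omega\cdot x}+O(\ep)$$
uniformly in $x$. In particular $v(0,y_a)=\sum_jg(k_j)z_j(0)e^{\ii k_j\cdot a}+O(\ep)$. The $k_j$ are distinct modulo $\Lambda^*$, so $h^d\sum_a\chi(ha)^2e^{\ii(k_j-k_l)\cdot a}$ tends to $\delta_{jl}/|\Lambda|$. By \eqref{inverse},
$$\limsup_{h\to0}\|u(0)\|_0\le K'|z(0)|+C\ep .$$

Let $Y$ be the function $\chi(x)\sum_jz_j(T)e^{\ii k_j\cdot x/h}$, divided by the Riemannian density. Its Fourier transform concentrates near the distinct points $k_j/h$, so $\limsup h^{-s}\|Y\|_{-s}\le K'|z(T)|$. By the Riemann--Lebesgue lemma and \eqref{close},
$$\liminf_{h\to0}|(u(T),Y)|\ge\sum_j|k_j|^{-2\tau}|z_j(T)|^2-C(\ep+\delta+\RR)|z(T)| .$$
Hence $|z(T)|\le K'\limsup h^s\|u(T)\|_s+C(\ep+\delta+\RR)$. Combine this with \eqref{duhamel} and let $\delta\to0$.
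\end{proof}

As a first application, take $y_a=a$ and $c(t)=e^{\ii tA(\gamma(k))}z\,\se(k)$. Then $\ep=\RR=0$, so $e^{\ii tA(\gamma(k))}$ is bounded for $t\ge0$. The range of $\gamma$ contains a neighborhood of the origin. Under Assumption \ref{A_stable}, therefore,
\begin{equation}\label{diagonal}
A(\eta)\text{ is diagonalizable with real eigenvalues for every }\eta\in\R^d .
\end{equation}

\subsection{Coupling waves by moving the nodes}
For $\lambda>0$ define the resonant set
$$\mathcal S=\Lambda^*\cup\{k\notin\Lambda^*\mid\det(A(\gamma(k))-\lambda)=0\}.$$
We consider finite lists in which each index has type $0$ or type $1$. A Hermitian matrix $(w_{jl})$ indexed by such a list is \emph{admissible} if $w_{jl}=0$ whenever $j$ and $l$ are distinct and have the same type. Given projectors $\Pi_j$ on $\C^r$ with ranges $E_j$, such a matrix defines an operator
\begin{equation}\label{W}
W:\bigoplus_jE_j\to\bigoplus_jE_j,\qquad(Wz)_j=\sum_lw_{jl}\Pi_jz_l .
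\end{equation}
The direct sum carries the Euclidean norm. The projectors need not be orthogonal.

\begin{lemma}\label{L_coupling}
Suppose that Assumption \ref{A_stable} holds, and let $\K\subset\R^d\setminus\Lambda^*$ be compact. Let $k_1,\dots,k_n\in\mathcal S$ be interior points of $\K$, distinct modulo $\Lambda^*$, at which $\gamma'$ is invertible. Suppose that whenever $j$ and $l$ have different types,
\begin{equation}\label{generic}
\Gamma(k_j)-\Gamma(k_l)\text{ is invertible},\qquad k_i+k_j-k_l\notin\mathcal S\ \text{ for all }i\ne l .
\end{equation}
Let $\Pi_j$ be the spectral projector of $A(\gamma(k_j))$ for the eigenvalue $\lambda$. Then $\|e^{\ii W}\|\le K_2$ for every admissible $w$. The constant $K_2$ depends on $\K$ but not on $n$, the $k_j$ or $w$.
\end{lemma}

\begin{proof}
Write $g_j,\gamma_j,\Gamma_j$ for the values at $k_j$. Choose $\widehat\psi$ to vanish near $\K+\Lambda^*$ and near each coset $k_i+k_j-k_l+\Lambda^*$ that occurs in \eqref{generic}. For small $\ep$, define $k_j^\ep=k_j+O(\ep)$ by $\gamma(k_j^\ep)=(1+\ep w_{jj}/\lambda)\gamma_j$. Then $A(\gamma(k_j^\ep))$ equals $\lambda+\ep w_{jj}$ on $E_j$.

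Take $y_a=a+\ep p(a)$, where
$$p(a)=\sum_{j,l}p_{jl}\,e^{\ii(k_j^\ep-k_l^\ep)\cdot a},\qquad p_{jl}=\frac{\ii\sqrt{g_jg_l}\,w_{jl}}{2\lambda}\,(\Gamma_j-\Gamma_l)^{-1}(\gamma_j+\gamma_l),$$
and the sum is over ordered pairs of different types. Since $p_{lj}=\overline{p_{jl}}$, the displacement is real.

Let $F=-\ii A(\nabla G)-\lambda G$. It is smooth off the origin, and the term $b=a$ below does not depend on $\ep$. So Taylor's formula gives
$$\bigl((\sK-\lambda\sG)c\bigr)_a=\sum_bF(a-b)c_b+\ep\sum_b\bigl((p(a)-p(b))\cdot\nabla\bigr)F(a-b)\,c_b+O(\ep^2\|c\|_\infty).$$
Let $c=z\,\se(k)$. By Poisson summation, the first sum is $g(k)(A(\gamma(k))-\lambda)z\,\se(k)$. A term $p_0e^{\ii\beta\cdot a}$ of $p$ contributes $\ii\bigl(N(k)-N(k+\beta)\bigr)z\,\se(k+\beta)$ to the second sum, where
$$N=\bigl[(p_0\cdot\omega)(A(\omega)-\lambda)\bigr]=A(\Gamma p_0)+g\,(p_0\cdot\gamma)\,(A(\gamma)-\lambda).$$
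Suppose that $p_0=p_{jl}$ and $z\in E_l$. Then $A(\gamma_l)z=\lambda z$ and $\Pi_jA(\gamma_j)=\lambda\Pi_j$, so
$$\ii\,\Pi_j\bigl(N(k_l)-N(k_j)\bigr)z=\ii\,\Pi_jA\bigl((\Gamma_l-\Gamma_j)p_{jl}\bigr)z=\sqrt{g_jg_l}\,w_{jl}\Pi_jz .$$

For $z\in\bigoplus E_j$, put $J_0z=\sum_lg_l^{-1/2}z_l\,\se(k_l^\ep)$. We have shown that
$$(\sK-\lambda\sG)J_0z=\ep\sum_jg_j^{1/2}(Wz)_j\,\se(k_j^\ep)+\ep\sum_\nu b_\nu(z)\,\se(\tilde k_\nu^\ep)+O(\ep^2|z|).$$
The last sum is finite, and each $b_\nu$ is linear and independent of $\ep$. Its terms are of two kinds. Either $\tilde k_\nu^\ep=k_j^\ep$ and $\Pi_jb_\nu=0$, or $\tilde k_\nu^\ep=k_i^\ep+k_j^\ep-k_l^\ep$ with indices as in \eqref{generic}. By \eqref{diagonal} in the first case and \eqref{generic} in the second, there is a linear map $b_\nu'$ with
$$g(\tilde k_\nu^0)\bigl(A(\gamma(\tilde k_\nu^0))-\lambda\bigr)b_\nu'=b_\nu .$$
Put $Jz=J_0z-\ep\sum_\nu b_\nu'(z)\,\se(\tilde k_\nu^\ep)$. Since $\sG Jz=\sum_jg_j^{1/2}z_j\,\se(k_j^\ep)+O(\ep|z|)$, we obtain
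$$(\sK-\lambda\sG)J=\ep\,\sG JW+O(\ep^2).$$

Consequently $c(t)=e^{\ii\lambda t}Je^{\ii\ep tW}z$ satisfies $\sG\dot c-\ii\sK c=O(\ep^2)$ for $0\le t\le1/\ep$. Moreover,
$$\psi*\mu_c(x)=\sum_a\psi(x-a)c_a-\ep\sum_a\bigl(p(a)\cdot\nabla\psi(x-a)\bigr)c_a+O(\ep^2).$$
By Poisson summation and the choice of $\psi$, the first sum vanishes, and so does the part of the second sum that comes from $J_0$. Hence $\RR=O(\ep^2)$. Apply Lemma \ref{L_transfer} with the wave vectors $k_j^\ep$ and $T=1/\ep$, and let $\ep\to0$. This gives the claim with $K_2=K_1(\max_\K g/\min_\K g)^{1/2}$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{T_necessary}
Suppose that collocation for $L$ is stable in $H^s$ for some $s\in[0,\tau]$. Then $L$ has a symmetrizer at every point $x_0$ at which $\det A(x_0,\cdot)$ does not vanish identically.
\end{theorem}

\begin{proof}
For $d=1$ this is \eqref{diagonal}, so let $d\ge2$. Let $\mathcal O$ be the set of $\eta$ for which $A(\eta)$ is invertible and has the largest possible number of distinct eigenvalues. It is the complement of a proper algebraic set, and it is invariant under nonzero scalings. On $\mathcal O$ the eigenvalues and spectral projectors are locally analytic. The eigenvalues are real and homogeneous of degree one. Hence
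$$\mathcal Z=\{\zeta\in\mathcal O\mid1\text{ is an eigenvalue of }A(\zeta)\}$$
is an analytic hypersurface transversal to the radial direction.

Choose a basis $\eta_1,\dots,\eta_d$ of $\R^d$ in $\mathcal O$. Let $\zeta_1,\dots,\zeta_M\in\mathcal Z$ be the points $\eta_i/\mu$, where $\mu$ runs through the eigenvalues of $A(\eta_i)$. Let $\Pi^\alpha$ be the spectral projector of $A(\zeta_\alpha)$ for the eigenvalue $1$. Thus the $\Pi^\alpha$ are all the spectral projectors of $A(\eta_1),\dots,A(\eta_d)$.

Let $U_\alpha$ be a small connected neighborhood of $\zeta_\alpha$ in $\mathcal Z$. By Lemma \ref{L_lattice}, $\gamma$ is a local diffeomorphism at $0$ and at $e_1$. For small $\lambda>0$, the set $\lambda U_\alpha$ therefore has a preimage $Z_\alpha^0$ near $0$ and a preimage $Z_\alpha^1$ near $e_1$. These are connected analytic hypersurfaces contained in $\mathcal S$. By Lemma \ref{L_lattice}(c), $\Gamma(k)-\Gamma(k')$ is invertible for all $k\in Z_\alpha^0$ and $k'\in Z_\beta^1$.

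\emph{Step 1: for small $\lambda$, no $Z_\alpha^0$ lies in a hyperplane.} By Lemma \ref{L_lattice}(a), $Z_\alpha^0/\lambda$ consists of the points
$$\tilde\zeta=\zeta+c\lambda^{2\tau}|\zeta|^{2\tau}\zeta+o(\lambda^{2\tau}),\qquad\zeta\in U_\alpha .$$
If $U_\alpha$ contains $d+1$ affinely independent points, then so does $Z_\alpha^0$ for small $\lambda$. Otherwise $U_\alpha$ is open in a hyperplane $\{\nu\cdot\zeta=1\}$. Choose affinely independent points $\zeta^1,\dots,\zeta^d\in U_\alpha$ whose barycenter $\zeta^0$ is in $U_\alpha$. As $\lambda\to0$, the vector $\lambda^{-2\tau}(\tilde\zeta^0-\frac1d\sum_{i\ge1}\tilde\zeta^i)$ has a limit, and the scalar product of this limit with $\nu$ is
$$c\Bigl(|\zeta^0|^{2\tau}-\frac1d\sum_{i\ge1}|\zeta^i|^{2\tau}\Bigr).$$
This is negative by strict convexity. The vectors $\tilde\zeta^i-\tilde\zeta^1$, $2\le i\le d$, tend to a basis of $\nu^\perp$. So $\tilde\zeta^0,\dots,\tilde\zeta^d$ are affinely independent for small $\lambda$.

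Fix such a $\lambda$, and a compact set $\K\subset\R^d\setminus\Lambda^*$ whose interior contains all the $Z_\alpha^0$ and $Z_\alpha^1$.

\emph{Step 2: condition \eqref{generic} holds on a dense set.} Take any finite list of pairs $(\alpha_j,\sigma_j)$, with repetitions allowed, where $\sigma_j\in\{0,1\}$ is the type. Let $(k_1,\dots,k_n)$ range over the product of the hypersurfaces $Z_{\alpha_j}^{\sigma_j}$. The $k_j$ are distinct modulo $\Lambda^*$ on a dense open subset.

The set $\mathcal S$ is closed and nowhere dense. Indeed, $\det(A(\gamma(k))-\lambda)$ is analytic on the connected set $\R^d\setminus\Lambda^*$, and it is nonzero at $e_1$.

Let $j$ and $l$ have different types, and let $i\ne l$. The differential of the map $(k_1,\dots,k_n)\mapsto k_i+k_j-k_l$ has in its range the tangent spaces at both $k_j$ and $k_l$. One of these two points lies on some $Z_\alpha^0$. By Step 1 and analyticity, the tangent space of $Z_\alpha^0$ is not constant on any open subset. So the map is a submersion on a dense open set, and the preimage of $\mathcal S$ is nowhere dense. There are finitely many triples $(i,j,l)$, so the hypotheses of Lemma \ref{L_coupling} hold on a dense subset of the product.

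\emph{Step 3: the symmetrizer.} Within this dense subset, let $\gamma(k_j)\to\lambda\zeta_{\alpha_j}$. Then $\Pi_j\to\Pi^{\alpha_j}$. By continuity, the bound $\|e^{\ii W}\|\le K_2$ holds with $\Pi_j=\Pi^{\alpha_j}$, for every list and every admissible $w$.

Lemma \ref{L_algebra} now gives a Hermitian matrix $S$ such that each $S\Pi^\alpha$ is Hermitian and $S$ is positive definite on the range of each $\Pi^\alpha$. Every $A(\eta)$ is a real linear combination of the $\Pi^\alpha$, so $SA(\eta)$ is Hermitian. The eigenspaces of $A(\eta_1)$ span $\C^r$ and are mutually $S$-orthogonal. Hence $S$ is positive definite.
\end{proof}

\begin{cor}\label{C_iff}
Suppose that the real vector space
$$\mathcal H_x=\{S=S^*\mid SA(x,\eta)\text{ is Hermitian for all }\eta\}$$
has dimension independent of $x$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $L$ is symmetrizable;
\item[(ii)] collocation for $L+X$ is stable in $H^\tau$ for every smooth real vector field $X$.
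\end{enumerate}
If in addition $\det A(x,\cdot)\not\equiv0$ for each $x$, then they are also equivalent to:
\begin{enumerate}
\item[(iii)] collocation for $L$ is stable in $H^\tau$.
\end{enumerate}
\end{cor}

\begin{proof}
Adding $X$ replaces $A(x,\eta)$ by $A(x,\eta)+\eta(X)I$, which has the same symmetrizers. So (i) implies (ii) and (iii) by Theorem \ref{T_linear}.

At a given point we can choose $X$ so that $A(x,\eta)+\eta(X)I$ is invertible for some $\eta$. Under (ii), or under (iii) with the additional hypothesis, Theorem \ref{T_necessary} thus shows that each $\mathcal H_x$ contains a positive definite matrix. The spaces $\mathcal H_x$ form a smooth vector bundle, so these matrices extend to smooth positive definite local sections. A partition of unity gives (i).
\end{proof}

The condition on $\dim\mathcal H_x$ holds, for instance, for constant coefficients on a flat torus. We do not know whether the condition on the determinant can be dropped from the last equivalence.

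\begin{example}
Strictly hyperbolic systems need not be symmetrizable, as Lax \cite{Lax} observed. On the flat torus $\mathbb S^1\times\mathbb S^1\subset\R^4$, fix a vector $b\ne0$ and consider
$$\partial_tp=b\cdot\nabla p+\operatorname{div}v+\operatorname{curl}v,\qquad\partial_tv=b\cdot\nabla v+\nabla p .$$
Here
$$A(\eta)=(b\cdot\eta)I+\begin{pmatrix}0&\eta^TB\\ \eta&0\end{pmatrix},\qquad B=\begin{pmatrix}1&1\\-1&1\end{pmatrix}.$$
The eigenvalues are $b\cdot\eta$ and $b\cdot\eta\pm|\eta|$, as for sound in a uniform flow. The system is strictly hyperbolic, so it is well posed in every $H^s$. The diagonal blocks of a symmetrizer would satisfy $S_{22}=S_{11}B^T$ with $S_{11}>0$, and this matrix is not Hermitian.

So collocation is unstable in every $H^s$ with $0\le s\le\tau$, including the $\ell_2$ norm of nodal values. By the uniform boundedness principle, there are quasi-uniform sets with $h\to0$ and initial data in the native space for which the computed solutions are unbounded in $C([0,1];H^\tau)$.
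\end{example}

\section{Spectra of kernel differentiation matrices}\label{S_elliptic}

In this section $\Xi$ need not be quasi-uniform. We regard $\MM=\MM_\opL$ as an operator on $V_{\Xi,m}$ with the norm of $H^\tau$.

\begin{assumption}\label{A_elliptic}
The operator $\opL$ is a scalar or matrix differential operator of order two with smooth coefficients. Its principal symbol has positive definite Hermitian part.
\end{assumption}

\begin{theorem}\label{T_elliptic}
Under Assumption \ref{A_elliptic}, each of the following holds for all $\Xi$ with sufficiently small fill distance, with constants independent of $\Xi$.
\begin{enumerate}
\item[(a)] There are $\lambda_0\in\R$ and $\vartheta<\pi/2$, independent of $\Xi$, such that $\|(\MM+\lambda_0-z)^{-1}\|\le C/(1+|z|)$ for $|\arg z|\ge\vartheta$.
\item[(b)] On any given compact set disjoint from the spectrum $\sigma(\opL)$, the matrix $\MM$ has no eigenvalue, and $\|(\MM-z)^{-1}\|\le C$.
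\item[(c)] Let $\lambda\in\sigma(\opL)$ have algebraic multiplicity $n$ and largest Jordan block of size $\alpha$. Then a fixed small disk about $\lambda$ contains exactly $n$ eigenvalues $\lambda_j^{(h)}$ of $\MM$, counted with multiplicity, and
$$|\lambda_j^{(h)}-\lambda|\le Ch^{(2\tau-2)/\alpha}.$$
The gap in $H^{\tau+1}$ between the corresponding generalized eigenspaces is at most $Ch^{\tau-1}$.
\item[(d)] For any given $\omega<\min\re\sigma(\opL)$, every eigenvalue of $\MM$ has real part greater than $\omega$, and $\|e^{-t\MM}\|\le Ce^{-\omega t}$ for $t\ge0$.
\end{enumerate}
\end{theorem}

If $\opL$ is self-adjoint in $L_2$, then $\alpha=1$, and (c) gives the rate of Result \ref{R_HRW}.

\begin{proof}
The form $\mathfrak b(f,g)=(\V^{-1}\opL f,g)$ is bounded on $H^{\tau+1}$. Adding a constant to $\opL$ adds the same constant to $\MM$. By G\aa rding's inequality for $\V^{-1}\opL$, we may therefore assume that $\re\mathfrak b(f,f)\ge c\|f\|_{\tau+1}^2$. The values $\mathfrak b(f,f)$ then lie in a sector of half angle less than $\pi/2$. For a slightly larger angle $\vartheta$, and for $z=0$ or $|\arg z|\ge\vartheta$,
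$$|\mathfrak b(f,f)-z\langle f,f\rangle|\ge c\bigl(\|f\|_{\tau+1}^2+|z|\,\|f\|_\tau^2\bigr).$$

For $u\in V_{\Xi,m}$ we have $\opL u\in H^{\tau-1}\subset C(\M)$ and $\mathfrak b(u,\V\delta_\xi)=\opL u(\xi)$. Hence
$$\langle\MM u,v\rangle=\mathfrak b(u,v)\qquad\text{for all }u\in V_{\Xi,m}\text{ and }v\in V .$$
This is a Petrov--Galerkin method, and its trial and test spaces nearly coincide. To see this, let $R$ be the $H^{\tau+1}$-orthogonal projector onto $V$, and put $\Theta u=u-\pi u+R\pi u$. By \eqref{poly} and \eqref{direct}, $\Theta$ maps $V_{\Xi,m}$ to $V$, and
$$\|u-\Theta u\|_{\tau+1}\le Ch^{\tau-1}\|u\|_0 .$$
For small $h$ it is injective, and hence bijective. The distance estimate in \eqref{direct} therefore holds for $V_{\Xi,m}$ as well. Moreover,
\begin{equation}\label{infsup}
|\langle(\MM-z)u,\Theta u\rangle|=|\mathfrak b(u,\Theta u)-z\langle u,\Theta u\rangle|\ge\frac c2\bigl(\|u\|_{\tau+1}^2+|z|\,\|u\|_\tau^2\bigr).
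\end{equation}
This proves (a).

For $z=0$, \eqref{infsup} is a uniform inf--sup condition, so the method is quasi-optimal in $H^{\tau+1}$. Let $T=\opL^{-1}$ and $T_\Xi=\MM^{-1}I_\Xi$. Since $T$ maps $H^\tau$ to $H^{\tau+2}$,
$$\|(T-T_\Xi)f\|_{\tau+1}\le C\dist_{H^{\tau+1}}(Tf,V_{\Xi,m})\le Ch^{\min(1,\tau-1)}\|f\|_\tau .$$
Thus $1-zT_\Xi$ is uniformly invertible on $H^\tau$ for $z$ in a compact set disjoint from $\sigma(\opL)$. On $V_{\Xi,m}$ we have $(\MM-z)^{-1}=(1-zT_\Xi)^{-1}T_\Xi$. This proves (b).

For (c) we apply \cite[Theorems 8.1 and 8.3]{BO}. Their hypotheses are the inf--sup condition, the approximation property, and compactness of the form $\langle\cdot,\cdot\rangle$ on $H^{\tau+1}$. They state that exactly $n$ discrete eigenvalues converge to $\lambda$, with errors at most $C(\ep\ep^*)^{1/\alpha}$, and that the gap is at most $C\ep$. Here $\ep$ is the error of best $H^{\tau+1}$ approximation of normalized generalized eigenvectors from the trial space. The quantity $\ep^*$ is the same error for the adjoint problem and the test space.

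The generalized eigenvectors of $\opL$ are smooth. Those of the adjoint problem are the images under $\V$ of the generalized eigenvectors of $\opL^*$, so they are smooth too. By \eqref{direct}, $\ep+\ep^*\le Ch^{\tau-1}$.

In (d) we may take $\omega>0$, since $\min\re\sigma(\opL)>0$ after the shift. The set $\{|\arg z|\le\vartheta,\ \re z\le\omega\}$ is compact and disjoint from $\sigma(\opL)$. By (a) and (b), the resolvent of $\MM$ is $O(1/(1+|z|))$ outside the region $\{|\arg z|<\vartheta,\ \re z>\omega\}$. For $t\ge1$, the bound on $e^{-t\MM}$ follows from Cauchy's formula on the boundary of this region. For $t\le1$ it is the usual bound for a semigroup whose generator satisfies (a).
\end{proof}

\begin{cor}
Let $\M$ be connected and $m\ge1$. Let $\lambda_1$ be the first positive eigenvalue of $-\Delta$, and let $0<\omega<\lambda_1$. For every sufficiently dense $\Xi$, zero is a simple eigenvalue of $\MM_{-\Delta}$, and all other eigenvalues have real part greater than $\omega$.
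\end{cor}

\begin{proof}
By parts (a), (b) and (c) of Theorem \ref{T_elliptic}, exactly one eigenvalue has real part at most $\omega$. The constants lie in $V_{\Xi,m}$, so that eigenvalue is zero.
\end{proof}

\appendix
\section{A common Hermitian form for a family of projectors}

The following lemma was used in the proof of Theorem \ref{T_necessary}. Its proof uses Howland's device \cite{How} of treating time as a space variable.

\begin{lemma}\label{L_algebra}
Let $\Pi^1,\dots,\Pi^M$ be projectors on $\C^r$ whose ranges $E^\alpha$ span $\C^r$. Suppose there is a constant $K_2$ such that, for every finite list $(\alpha_j,\sigma_j)$ and every admissible $w$, the operator \eqref{W} with $\Pi_j=\Pi^{\alpha_j}$ satisfies $\|e^{\ii W}\|\le K_2$. Then there is a Hermitian matrix $S$ such that, for each $\alpha$, the matrix $S\Pi^\alpha$ is Hermitian and $S$ is positive definite on $E^\alpha$.
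\end{lemma}

\begin{proof}
Consider the list in which each pair $(\alpha,\sigma)$ occurs once. Let $\mathcal E$ be the corresponding direct sum, and let $\mathcal W$ be the real vector space of operators \eqref{W} on it. This space contains the coordinate projections and the identity.

\emph{Step 1: matrix coefficients.} Let $W_0,\dots,W_p\in\mathcal W$ come from matrices $w^0,\dots,w^p$, and let $H_0,\dots,H_p$ be Hermitian $n\times n$ matrices. Then $\sum W_i\otimes H_i$ has the form \eqref{W} for the list repeated $n$ times, with $w=\sum w^i\otimes H_i$. Each of the $2M$ diagonal blocks of $w$ can be diagonalized by a unitary matrix, which acts isometrically on $E^\alpha\otimes\C^n$. After this change of basis, $w$ is admissible. Therefore
\begin{equation}\label{complete}
\Bigl\|\exp\Bigl(\ii t\sum_iW_i\otimes H_i\Bigr)\Bigr\|\le K_2\qquad\text{for all }t\in\R .
\end{equation}
The same bound holds for bounded self-adjoint operators $H_i$ on $L_2(\R)$, because these are strong limits of their finite rank compressions.

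\emph{Step 2: products.} Take $W_0=I$. For $1\le i\le p$, let $H_i$ be multiplication by the indicator function of $[i-1,i]$. Let $H_0$ be the spectral truncation of $\ii\,d/dx$ to $[-R,R]$, and let $R\to\infty$. The unitary groups $e^{\ii tH_0}$ converge strongly to translations, and the other terms form a fixed bounded perturbation. So the Dyson series converges strongly, and \eqref{complete} holds for the solution operator of
$$\partial_tf+\partial_xf=\ii\sum_{i=1}^p\mathbf 1_{[i-1,i]}(x)\,W_if .$$
At time $p+1$, this operator maps $z\mathbf 1_{[-1,0]}$ to $e^{\ii W_p}\cdots e^{\ii W_1}z\,\mathbf 1_{[p,p+1]}$. Hence the group generated by $\{e^{\ii W}\mid W\in\mathcal W\}$ is bounded. Averaging over its compact closure gives an inner product on $\mathcal E$ for which every $W\in\mathcal W$ is self-adjoint.

\emph{Step 3: the form.} The coordinate projections are self-adjoint, so this inner product is a direct sum of inner products $(\cdot,\cdot)_{\alpha,\sigma}$ on the spaces $E^\alpha$. Let $w$ have entries $1$ linking $(\alpha,\sigma)$ with $(\beta,1-\sigma)$, and zeros elsewhere. Self-adjointness gives
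$$(\Pi^\alpha y,z)_{\alpha,\sigma}=(y,\Pi^\beta z)_{\beta,1-\sigma},\qquad y\in E^\beta,\quad z\in E^\alpha .$$
Sum over $\sigma$, and put $(\cdot,\cdot)_\alpha=(\cdot,\cdot)_{\alpha,0}+(\cdot,\cdot)_{\alpha,1}$. Then $(\Pi^\alpha y,z)_\alpha=(y,\Pi^\beta z)_\beta$.

For $y=\sum y_\beta$ and $z=\sum z_\alpha$, with $y_\beta\in E^\beta$ and $z_\alpha\in E^\alpha$, define
$$\mathfrak s(y,z)=\sum_\alpha(\Pi^\alpha y,z_\alpha)_\alpha=\sum_\beta(y_\beta,\Pi^\beta z)_\beta .$$
The first sum does not depend on the decomposition of $y$, and the second does not depend on that of $z$. So $\mathfrak s$ is a well defined form on $\C^r$, and comparing the two sums shows that it is Hermitian. Finally,
$$\mathfrak s(y,\Pi^\alpha z)=(\Pi^\alpha y,\Pi^\alpha z)_\alpha=\mathfrak s(\Pi^\alpha y,z).$$
The matrix $S$ of $\mathfrak s$ has the required properties.
\end{proof}

\end{document}
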